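\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\divi}{div}
\newtheorem{theorem}{Theorem}[section]
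\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded deformations of log canonical singularities]{Bounded deformations of log canonical singularities of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set of $n$-dimensional log canonical singularities is bounded up to a locally stable deformation if and only if its multiplicities and Gorenstein indices are bounded. We assume no lower bound on log discrepancies or local volumes, and no plt blow-up. The central fibers are semi-log canonical cones canonically attached to the singularities. For klt singularities the condition on the index can be dropped, if the cones are allowed to carry a boundary.
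\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and $n\geq 2$ is an integer.

Singularities of the minimal model program seldom form bounded families, but they often degenerate to cones that do. Han, Liu and Moraga \cite[Theorem 1.1]{HLM20} proved this for $\qq$-Gorenstein $(\epsilon,\delta)$-lc singularities, that is, $\epsilon$-lc singularities with a $\delta$-plt blow-up. They used the cone attached to a plt blow-up in \cite{LX20}. Following \cite{HLQ23,Zhu24}, Xu and Zhuang \cite{XZ24} showed that a positive lower bound on the local volume suffices; see \cite{HLQ24,HQZ25} for more general coefficients and for fibrations. As long as the central fibers are klt this cannot be improved, because the local volume is lower semicontinuous \cite{BL21}. Yet these results do not cover the set of Du Val singularities, and they say nothing about lc singularities that are not klt.

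We allow the central fiber to be semi-log canonical (slc), as in moduli theory. We call a set of singularities \emph{bounded up to a locally stable deformation} if its members have isotrivial $\qq$-Gorenstein degenerations to a bounded set of slc cones (Definition~\ref{def:bounded}). There is a canonical degeneration to try. The divisors computing the lc threshold of the maximal ideal define a filtration, and we call the spectrum of its graded ring the \emph{lc tangent cone} (Definition~\ref{def:cone}). Our main result determines the exact range in which boundedness holds.

\begin{theorem}\label{thm:main}
Let $\mathcal D$ be a set of $n$-dimensional lc, or more generally slc, singularities $x\in X$. The following are equivalent.
\begin{enumerate}
\item $\mathcal D$ is bounded up to a locally stable deformation.
\item The multiplicity of $X$ at $x$ and the Cartier index of $K_X$ at $x$ are bounded on $\mathcal D$.
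\item The lc tangent cones of the members of $\mathcal D$ are bounded.
\end{enumerate}
\end{theorem}

The main implication is $(2)\Rightarrow(3)$. Theorem~\ref{thm:pairs} proves it for pairs, and for any primary ideal of bounded multiplicity in place of the maximal ideal. In that form it includes the degenerations of \cite{HLM20} (Example~\ref{ex:plt}).

Condition (2) holds for $(\epsilon,\delta)$-lc singularities \cite{HLM20} and for singularities with local volume bounded below \cite{XZ24}. It is strictly weaker than either hypothesis, and non-normal central fibers are then unavoidable (Example~\ref{ex:Ak}).

For klt singularities, a bound on the multiplicity alone is enough. The next statement should be compared with \cite[Theorem 4.1]{HLM20}. It does not require $K_X$ to be $\qq$-Cartier.

\begin{corollary}\label{cor:klt}
Let $d$ be a positive integer and $\beta$ a positive real number. There is a bounded set $\mathcal C$ of slc cones, depending only on $n,d,\beta$, with the following property. Let $x\in(X,B)$ be an $n$-dimensional klt singularity with $\mult_xX\leq d$, where $B$ is an $\mathbb R$-divisor whose non-zero coefficients are at least $\beta$. Then near $x$ there is a boundary $B^+$ with $\Supp B\subset\Supp B^+$ such that $(X,B^+)$ has a locally stable deformation to a member of $\mathcal C$.
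\end{corollary}

For complete intersections no numerical hypothesis is left.

\begin{corollary}\label{cor:lci}
The set of all $n$-dimensional lc local complete intersection singularities is bounded up to a locally stable deformation.
\end{corollary}

Our bounds are not effective. Corollary~\ref{cor:klt} uses Birkar's complements \cite{Bir19}. Its proof applies to any set of lc singularities with complements of bounded index, but we do not construct such complements in the non-klt case.

Two further results are close to ours. Moraga \cite[Theorem 2]{Mor20} degenerated every lc singularity to a singularity whose normalization is an lc cone, with no boundedness statement. Srinivas and Trivedi \cite{ST97} showed that Cohen--Macaulay local rings of given dimension and multiplicity have finitely many Hilbert functions. This bounds their ordinary tangent cones, which need not even be reduced.

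Here is an outline of the proof. Take a sequence of singularities $X_i$ satisfying (2), and form its ultraproduct limit, as in \cite{dFM09,Sch13}. The Brian\c{c}on--Skoda theorem for Du Bois singularities \cite{MMRS25} makes this limit Noetherian and reduced. It also implies that every reduced equidimensional degeneration of the limit induces a degeneration of almost all $X_i$. Next we show that the limit is slc. The delicate point is Serre's condition $S_2$, since the $X_i$ need not be Cohen--Macaulay. The limit is only a formal germ, so we use Popescu's theorem to write it as a transversal slice of an algebraic slc singularity. There the slc modifications of Odaka and Xu \cite{OX12} produce a degeneration. Finally, we recognize the induced degenerations of the $X_i$ as their lc tangent cones.

\section{Preliminaries}

We follow the terminology of \cite{Kol23}. Results quoted over $\mathbb C$ are applied over other algebraically closed fields of characteristic zero by the Lefschetz principle.

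\subsection{Singularities}
In this subsection we describe pairs by pluricanonical forms, and state the general results that we use repeatedly.

A \emph{pair} $(X,B)$ consists of a demi-normal equidimensional scheme $X$ of finite type and an effective $\qq$-divisor $B$, with no component in the singular locus, such that $K_X+B$ is $\qq$-Cartier. Real coefficients occur only in Corollary~\ref{cor:klt}. A \emph{divisorial valuation} $v$ is a positive rational multiple of $\ord_E$, for a divisor $E$ over an irreducible component of $X$. We write $a(v)$ for its log discrepancy. For an ideal $\fa$, the triple $(X,B,\fa^c)$ is slc if $a(v)\geq c\,v(\fa)$ for all $v$. The largest $c$ for which this holds near $x$ is $\lct_x(X,B;\fa)$. The \emph{slc centers} of an slc pair are the centers of the valuations with $a(v)=0$.

Suppose that $\dim X=n$ and $N(K_X+B)$ is Cartier. After shrinking $X$, choose a generator $\sigma$ of $\omega_X^{[N]}(NB)$ and view it as a rational $N$-canonical form. We say that $\sigma$ \emph{defines} $(X,B)$. Then $Na(\ord_E)=N+\ord_E\sigma$. For regular functions $s=(s_1,\dots,s_n)$, put
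\[
J_\sigma(s):=(ds_1\wedge\dots\wedge ds_n)^{\otimes N}/\sigma\in\cO_X .
\]
Suppose that $\ord_E(s_j)=r>0$ for all $j$, and that $s_2/s_1,\dots,s_n/s_1$ are algebraically independent on $E$. Then $ds_1\wedge\dots\wedge ds_n$ has order $nr-1$ along $E$, so
\begin{equation}\label{eq:disc}
Na(\ord_E)=Nnr-\ord_E J_\sigma(s).
\end{equation}

\begin{theorem}\label{thm:known}
Let $(V,\Delta)$ be a quasi-projective pair.
\begin{enumerate}
\item {\rm(\cite[Theorem 2.3]{Kol23}, based on \cite{Ale08,Kaw07})} Let $P$ be an effective Cartier divisor. Then $(V,\Delta+P)$ is slc near $P$ if and only if $P$ is demi-normal and $(P,\Delta|_P)$ is slc.
\item {\rm(\cite{OX12}, \cite[Theorem 4.4]{FH23})} If the coefficients of $\Delta$ are at most $1$, there is a projective birational morphism $\mu\colon Y\to V$, with reduced exceptional divisor $E$, such that $(Y,\mu_*^{-1}\Delta+E)$ is slc and $K_Y+\mu_*^{-1}\Delta+E$ is $\mu$-ample. It is an isomorphism over the codimension one points of $V$. Its normalization is the lc modification of the normalized pair.
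\item {\rm(\cite{KK10,Fuj14,FL22})} If $(V,\Delta)$ is slc, then $V$ and every reduced union of slc centers are Du Bois.
\item {\rm(\cite[Corollary B]{MMRS25})} If $I$ is an ideal with $r$ generators in a Du Bois ring, then $\overline{I^{r+\ell}}\subset I^\ell$ for all $\ell\geq1$.
\end{enumerate}
\end{theorem}

By taking general members of the ideal, (1) extends to triples.

\subsection{Deformations, cones and boundedness}\label{ss:def}
In this subsection we fix our notions of deformation and boundedness.

A \emph{filtration} $F$ of a Noetherian ring $R$ is a decreasing sequence of ideals $F^\lambda$, $\lambda\in\zz$, with $F^0=R$ and $F^\lambda F^{\lambda'}\subset F^{\lambda+\lambda'}$. We always require the Rees algebra $\bigoplus_{\lambda\in\zz}F^\lambda\tau^{-\lambda}$ to be finitely generated over $R$.

Let $(X,B)$ be a pair with $X=\Spec R$. The spectrum $\cX$ of the Rees algebra is flat over $\Aff^1_\tau$. It equals $X\times\Gm$ over $\tau\neq0$, and its central fiber is $X_0=\Spec\gr_FR$. Let $\cB$ be the closure of $B\times\Gm$. If $X_0$ is reduced, then $\cX$ is $S_2$ and is regular at the generic points of $X_0$, so it is demi-normal. If $F^1=\fm_x$, then $X_0$ is a \emph{cone}, that is, the spectrum of a finitely generated $\zz_{\geq0}$-graded algebra with $\kk$ in degree zero.

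The \emph{Gauss extension} of a divisorial valuation $v$ is the divisorial valuation $\tilde v(\sum f_j\tau^j)=\min_j(v(f_j)+j)$. Its log discrepancy with respect to $(X\times\Aff^1,B\times\Aff^1+X\times0)$ is $a(v)$.

\begin{definition}\label{def:bounded}
A \emph{locally stable deformation} of $x\in(X,B)$ is a family as above such that $F^1=\fm_x$ and $(\cX,\cB+X_0)$ is slc. By Theorem~\ref{thm:known}(1), its central fiber $(X_0,B_0)$ is an slc cone.

A cone $(X_0,B_0)$ has \emph{size at most $M$} if its ring has a presentation with at most $M$ homogeneous generators, with generators and relations of degree at most $M$, and if some homogeneous non-zero-divisor of degree at most $M$ vanishes on $\Supp B_0$. A set of cones is \emph{bounded} if its sizes are bounded. Such cones are log bounded in the usual sense and have bounded isotropies.

A set of singularities is \emph{bounded up to a locally stable deformation} if its members have locally stable deformations whose central fibers form a bounded set.
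\end{definition}

\subsection{Deformation to lc normal cones}
In this subsection we attach an slc cone to a primary ideal. We first give a criterion that recognizes this cone from the central fiber.

Let $\sigma$ define an affine slc pair $(X,B)$, and let $\fa$ be an $\fm_x$-primary ideal. For $\alpha\in\qq$ put
\[
\fa^{[\alpha]}:=\{f\mid v(f)\geq\alpha\, v(\fa)\text{ for all }v\in\mathcal S\},
\]
where $\mathcal S$ is the set of divisorial valuations centered at $x$ with $a(v)=\lct_x(X,B;\fa)\,v(\fa)$. These ideals depend only on the pair and on the integral closure of $\fa$.

\begin{definition}
Let $q\in\zz_{>0}$ and $c\in\qq_{\geq0}$, with $Ncq\in\zz$. A filtration $F$ is \emph{adapted to $\fa$ with constants $(q,c)$} if:
\begin{enumerate}
\item[(a)] $F^1=\fm_x$, $\fa\subset F^q$, and $X_0$ is reduced;
\item[(b)] $\tau^{-Ncq}\sigma$ generates $\omega_{\cX/\Aff^1}^{\otimes N}$ at the generic points of $X_0$, and its restriction $\sigma_0$ defines an slc pair $(X_0,B_0)$;
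\item[(c)] $(X_0,B_0,\fa_0^{c+\varepsilon})$ is slc away from the vertex for some $\varepsilon>0$, where $\fa_0$ is the restriction of $\fa_\cX:=\tau^{-q}\fa\,\cO_\cX$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:recognize}
If $F$ is adapted to $\fa$ with constants $(q,c)$, then its deformation is locally stable, $c=\lct_x(X,B;\fa)$, and $\fa^{[\alpha]}=F^{\lceil q\alpha\rceil}$ for all $\alpha$.
\end{lemma}

\begin{proof}
The form $\tau^{-Ncq}\sigma\otimes(d\tau/\tau)^N$ defines the pair $(\cX,\cB+X_0)$ and has residue $\sigma_0$. By inversion of adjunction this pair is slc, and $(\cX,\cB+X_0,\fa_\cX^{c+\varepsilon})$ is slc at all points of $X_0$ other than the vertex.

Let $v$ be a divisorial valuation centered at $x$. Scale it so that $\min_{\lambda>0}v(F^\lambda)/\lambda=1$; the minimum exists by finite generation. The center of $\tilde v$ on $\cX$ lies in $X_0$ and is not the vertex. Hence $a(v)-cq\geq(c+\varepsilon)(v(\fa)-q)$, that is,
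\begin{equation}\label{eq:rec}
a(v)-c\,v(\fa)\geq\varepsilon\,(v(\fa)-q)\geq0 .
\end{equation}

The order of vanishing along a component of $X_0$ is $\Gm$-invariant. It is therefore the Gauss extension of a $\zz$-valued divisorial valuation $v_j$ centered at $x$, scaled as above. As $X_0$ is reduced, $F^\lambda=\bigcap_j\{v_j\geq\lambda\}$. By (b) we have $a(v_j)=cq$, so \eqref{eq:rec} gives $v_j(\fa)=q$. Thus $c$ is the threshold and $v_j\in\mathcal S$, which gives $\fa^{[\alpha]}\subset F^{\lceil q\alpha\rceil}$. Conversely, \eqref{eq:rec} gives $v(\fa)=q$ for every scaled $v\in\mathcal S$, and the other inclusion follows.
\end{proof}

We will need the construction also for ideals that are not primary.

\begin{proposition}\label{prop:construct}
Let $\sigma$ define an affine slc pair $(V,\Delta)$. Let $\fa$ be an ideal whose zero set has codimension at least two and contains a closed point $o$. Put $c=\lct_o(V,\Delta;\fa)$, and shrink $V$ so that $(V,\Delta,\fa^c)$ is slc. Fix a log resolution $W$ of the normalized pair and of $\fa$.

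Then there is a projective birational morphism $\mu\colon Y\to V$, with reduced exceptional divisor $E=\sum E_j$, with the following properties. Put $\gamma_j=\ord_{E_j}\fa$ and $\Gamma=\sum\gamma_jE_j$.
\begin{enumerate}
\item Each $E_j$ is a divisor on $W$ with $\gamma_j>0$ and $a(\ord_{E_j})=c\gamma_j$, and $o\in\mu(E)$. The pair $(Y,\mu_*^{-1}\Delta+E)$ is slc, and $-\Gamma$ is $\qq$-Cartier and $\mu$-ample.
\item Let $q$ be a common multiple of the $\gamma_j$, and $v_j=(q/\gamma_j)\ord_{E_j}$. Then $F^\lambda=\bigcap_j\{v_j\geq\lambda\}$ is a filtration. Its deformation $\cV$ has reduced central fiber $V_0$, and $\tau^{-Ncq}\sigma\otimes(d\tau/\tau)^N$ defines an slc pair $(\cV,\Delta_\cV+V_0)$.
\item For some $\varepsilon>0$, the triple $(\cV,\Delta_\cV+V_0,(\tau^{-q}\fa)^{c+\varepsilon})$ is slc on the complement $\cV^\circ$ of the zero set of $\bigoplus_{\lambda>0}F^\lambda\tau^{-\lambda}$.
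\end{enumerate}
\end{proposition}

\begin{proof}
Take $l>c+1$ general linear combinations $h_1,\dots,h_l$ of generators of $\fa$, and put $H=\frac1l\sum\divi(h_k)$. Choose a rational $0<\varepsilon<1$ so small that every divisor $D$ on $W$ with $a(\ord_D)<(c+\varepsilon)\ord_D\fa$ satisfies $a(\ord_D)=c\ord_D\fa$. Apply Theorem~\ref{thm:known}(2) to $(V,\Delta+(c+\varepsilon)H)$, and let $\Theta$ be the resulting boundary on $Y$.

The normalization of $Y$ is a relative log canonical model of $W$, so the $E_j$ are divisors on $W$. The divisor
\[
K_Y+\Theta-\mu^*(K_V+\Delta+(c+\varepsilon)H)=\sum\bigl(a(\ord_{E_j})-(c+\varepsilon)\gamma_j\bigr)E_j
\]
is $\mu$-ample. By the negativity lemma all its coefficients are negative, so it equals $-\varepsilon\Gamma$. In particular the strict transform $\mu^*H-\Gamma$ of $H$ is $\qq$-Cartier, and we may remove it from $\Theta$. Since $(V,\Delta+(c+\varepsilon)H)$ is not slc at $o$, we have $o\in\mu(E)$. This proves (1).

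For $\lambda\geq0$ we have $F^\lambda=H^0(Y,\lfloor-\lambda\Gamma/q\rfloor)$. So the Rees algebra is finitely generated, and $Y=\Proj\bigoplus_{\lambda\geq0}F^\lambda$. The ideal $(\tau)$ is the intersection of the primes $\{\tilde v_j>0\}$. Hence $V_0$ is reduced, and the order along each of its components is some $\tilde v_j$. Since $a(v_j)=cq$, the given form defines $(\cV,\Delta_\cV+V_0)$. The triple $(\cV,\Delta_\cV+V_0,(\tau^{-q}\fa)^c)$ is the crepant pull-back of $(V\times\Aff^1,\Delta\times\Aff^1+V\times0,\fa^c)$, which is slc. This proves (2).

There is a natural birational morphism $\cV^\circ\to Y\times\Aff^1$, which is an open immersion over $\tau\neq0$. The $\tilde v_j$ have log discrepancy zero for the slc pair $(Y\times\Aff^1,\Theta\times\Aff^1+Y\times0)$. The crepant pull-back of this pair to $\cV^\circ$ therefore has boundary
\[
\Delta_\cV+V_0+\tfrac{c+\varepsilon}{l}\sum\divi(\tau^{-q}h_k).
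\]
This proves (3).
\end{proof}

\begin{definition}\label{def:cone}
Let $x\in(X,B)$ be an slc singularity of dimension at least two, and let $\fa$ be $\fm_x$-primary. By Theorem~\ref{thm:known}(1), the filtration of Proposition~\ref{prop:construct} is adapted to $\fa$. By Lemma~\ref{lem:recognize}, all adapted filtrations have the same central fiber $(X_0,B_0)$, up to rescaling the grading. Normalize the grading so that the degrees which occur have greatest common divisor one. We call $(X_0,B_0)$ the \emph{lc normal cone} of $\fa$, and the \emph{lc tangent cone} if $\fa=\fm_x$.
\end{definition}

\subsection{Local cohomology}
In this subsection we locate the failure of the Cohen--Macaulay property. The lemma is in the spirit of the theorem of Alexeev and Hacon on non-rational centers \cite{AH12}.

\begin{lemma}\label{lem:deficiency}
Let $(X,B)$ be an affine slc pair and $l<\dim X$. The annihilator of $h^{-l}(\omega_X^\bullet)$ is the radical ideal of a union, possibly empty, of slc centers.
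\end{lemma}

\begin{proof}
We use three results of Ma, Schwede and Shimomoto \cite[Lemma 3.2, Theorem 3.6, Theorem B]{MSS17}.
\begin{enumerate}
\item[(i)] For a closed subscheme $Z\subset X$ and a closed point $x$, the map $H^l_x(I_Z)\to\mathbb H^l_x(\underline\Omega^0_{X,Z})$ is surjective. Its target depends only on $Z_{\rm red}$.
\item[(ii)] If $P=\divi(\tau)$ is a Du Bois Cartier divisor on a reduced scheme $T$, then $\tau$ is a non-zero-divisor on $h^{-l-1}(\omega_T^\bullet)$, with cokernel $h^{-l}(\omega_P^\bullet)$.
\item[(iii)] If $Q$ is a polynomial ring and $Q/I$ is Du Bois, then the maps $\Ext^j_Q(Q/I,\omega_Q)\to H^j_I(\omega_Q)$ are injective.
\end{enumerate}

\emph{Step 1: the annihilator is radical.} Let $f$ be a non-zero-divisor and $Z=\{f=0\}$. The inclusion $f^k\cO_X\to\cO_X$ factors through $\underline\Omega^0_{X,Z}\to\underline\Omega^0_X\simeq\cO_X$. By (i), the submodule $f^kH^l_x(\cO_X)$ is independent of $k\geq1$. By local duality, if $f$ vanishes on the support of $h^{-l}(\omega_X^\bullet)$, then $f$ kills this sheaf. The support is nowhere dense, so its ideal is generated by non-zero-divisors. The claim follows.

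\emph{Step 2: reduction to a cone.} Suppose that some component of the support is not an slc center. Cutting by general hyperplanes, using (ii), and shrinking, we may assume that the support is a closed point $x$ which is not an slc center. Then $l\geq2$, since $X$ is $S_2$, and $c=\lct_x(X,B;\fm_x)>0$.

Apply Proposition~\ref{prop:construct} to $\fm_x$, and let $X_0=\Spec G$ be the central fiber. By (ii), the support of $h^{-l-1}(\omega^\bullet_\cX)$ is the closure of $\{x\}\times\Gm$, and $H^l_{G_+}(G)$ is non-zero of finite length. By Step 1 for $X_0$, it is killed by $G_+$.

\emph{Step 3.} Write $G=Q/I$, where $Q$ has variables $z_k$ of degrees $w_k$. The module $H^j_I(\omega_Q)$ is a right module over the Weyl algebra, and the Euler field $\sum w_kz_k\partial_k$ acts on its part of degree $e$ as $-e$. An element killed by all $z_k$ is killed by the Euler field, so it has degree zero. By (iii) and graded local duality, $H^l_{G_+}(G)$ is concentrated in degree zero. Therefore $H^{l-1}(\Proj G,\cO)\neq0$.

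For large and divisible $k$, Serre vanishing gives
\[
G_{kq}=H^0(Y,-k\Gamma)/H^0(Y,-k\Gamma-E)=H^0(E,\cO_E(-k\Gamma)),
\]
so $\Proj G\simeq E$. Now $E$ is a union of slc centers of $(Y,\mu_*^{-1}B+E)$, and $-(K_Y+\mu_*^{-1}B+E)\sim_\qq-c\Gamma$ is $\mu$-ample. Under these hypotheses Fujino's vanishing theorem \cite{Fuj14} states that $R^p\mu_*\cO_Y=R^p\mu_*I_E=0$ for $p>0$. Hence $H^{l-1}(E,\cO_E)=0$, a contradiction.
\end{proof}

\section{Examples}

In this section we compare lc normal cones with the cones of plt blow-ups, and show why the hypotheses and conclusions take the form they do.

\begin{example}\label{ex:plt}
Let $\pi\colon Y\to X$ be a plt blow-up extracting $E$. Choose $k$ such that $-kE$ is Cartier and $\pi$-free, and put $\fa=\pi_*\cO_Y(-kE)$. Then $E$ is the only divisor computing the threshold of $\fa$. So the lc normal cone of $\fa$ is the klt cone $\Spec\gr_E\cO_X$ used in \cite{HLM20}. For $(\epsilon,\delta)$-lc singularities, $k$ and the multiplicity of $\fa$ can be bounded using \cite[\S2.3]{HLM20} and effective base point freeness. These degenerations therefore fall under Theorem~\ref{thm:pairs}.
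\end{example}

\begin{example}\label{ex:Ak}
For $k\geq2$, the singularity $\{xy=z^{k+1}\}$ has local volume $4/(k+1)$. The threshold of the maximal ideal is $1$, and all curves on the minimal resolution compute it. The lc tangent cone is $\{xy=0\}\subset\Aff^3$ for every $k$. No bounded set of normal cones could serve instead. Indeed, the colength of the Jacobian ideal is bounded on such a set and is upper semicontinuous, while here it equals $k$.
\end{example}

\begin{example}
The terminal threefold singularity $\frac1r(1,1,-1)$ has embedding dimension greater than $r$. So the hypothesis on $\delta$ in \cite[Theorem 1.1]{HLM20} cannot simply be deleted, whatever central fibers are allowed.
\end{example}

\begin{example}
The minimal resolution of the surface singularity $\frac1{2k+1}(1,k)$ is a chain of $k$ curves with self-intersections $-3,-2,\dots,-2$. Their log discrepancies are $\frac{k+j}{2k+1}$ for $1\leq j\leq k$. The multiplicity is $3$ and the index is $2k+1$. Only the first curve computes the threshold of the maximal ideal. It is a toric divisor, so the lc tangent cone is the singularity itself. Thus the index cannot be omitted from Theorem~\ref{thm:main}, even for $\frac12$-lc surfaces, and the auxiliary boundary in Corollary~\ref{cor:klt} is needed.
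\end{example}

\section{Limits of slc singularities of bounded multiplicity}\label{sec:limits}

In this section we construct the limit of a sequence of singularities and prove that it has the properties of an slc germ.

Fix $n,d,N$. Let $x_i\in(X_i,B_i)$ be $n$-dimensional slc singularities defined by $N$-canonical forms $\sigma_i$. On each of them fix a system of parameters $t=(t_1,\dots,t_n)$ of multiplicity $d$. The completed local ring $R_i$ is reduced, and it is a finite reflexive module of rank $d$ over $A_i=\kk[[t]]$.

Fix a non-principal ultrafilter on the indices; ``almost all $i$'' refers to it. Write $M^\natural$ for the ultraproduct of a sequence $M_i$. The field $\LL=\kk^\natural$ is algebraically closed. Put
\[
A=A^\natural\Big/\bigcap_\ell(t)^\ell A^\natural=\LL[[t]],\qquad R=R^\natural\Big/\bigcap_\ell(t)^\ell R^\natural .
\]
We write $f=\lim f_i$ for the class of a sequence $(f_i)$. Every element of $R$ is a limit of regular functions on the $X_i$.

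A polynomial over $\LL$ is represented by polynomials over $\kk$ with the same monomials. So a finitely presented object $G$ over $\LL$ has \emph{components} $G_i$ over $\kk$, well defined for almost all $i$. If $G$ is defined over a finitely generated $\kk$-algebra $\Lambda\subset\LL$, the $G_i$ are its fibers at closed points of $\Spec\Lambda$. Almost all of these points lie in any given dense open set. By spreading out, almost all $G_i$ inherit from $G$ reducedness, pure dimension, ranks, exactness, and the property of being slc.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item The $A_i$-modules $R_i$ have a bounded number of generators. The ring $R=R^\natural\otimes_{A^\natural}A$ is reduced and local, and it is finite and torsion-free over $A$. Its maximal ideal $\fm$ has residue field $\LL$.
\item Let $I\subset R$ be $\fm$-primary with generators $\lim f_{k,i}$, $1\leq k\leq r$, and let $I_i=(f_{1,i},\dots,f_{r,i})$. Then $R/I$ is the ultraproduct of the $R_i/I_i$.
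\item Let $s=\lim s_i$ be a system of parameters of $R$. For almost all $i$, $s_i$ is a system of parameters of $R_i$ of one and the same multiplicity $d'$, and $e(s,R)\leq d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ord$ be the $(t)$-adic valuation of $A_i$. Let $\nu$ be the minimum of its extensions to the fraction fields of the components of $R_i$. If $T^d+\sum_j\chi_j(f)T^{d-j}$ is the characteristic polynomial of $f\in R_i$ over $A_i$, then $\nu(f)=\min_j\ord(\chi_j(f))/j$. So $\nu(f)\geq\ell$ implies that $f$ is integral over $(t)^\ell R_i$. Integral closure of primary ideals commutes with completion, so Theorem~\ref{thm:known}(4) gives
\begin{equation}\label{eq:BS}
(t)^{\ell+n}R_i\subset\{\nu\geq\ell+n\}\subset(t)^\ell R_i .
\end{equation}

Let $U\subset R_i$ be a finite-dimensional subspace which meets $\{\nu\geq n+1\}$ only in $0$. The coefficients of the series $\chi_j(f)$ modulo $(t)^{j(n+1)}$ are homogeneous polynomials on $U$ with no non-trivial common zero. Hence $\dim U$ is at most their number, which depends only on $n$ and $d$. By \eqref{eq:BS}, the length of $R_i/(t)R_i$ is bounded. So the number of generators is bounded, $R=R^\natural\otimes_{A^\natural}A$, and $R$ is finite over $A$.

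The ring $R/(t)R$ is an ultraproduct of local algebras of bounded length, so $R$ is local with residue field $\LL$. By \eqref{eq:BS}, $\lim f_i=0$ if and only if $\nu(f_i)\to\infty$ along the ultrafilter. Now $\nu(f^k)=k\nu(f)$, and $\nu(af)=\ord a+\nu(f)$ for $a\in A_i$. Hence $R$ is reduced and torsion-free. This proves (1).

Suppose $(t)^\ell\subset I$. Then $(t)^\ell\subset I_i+(t)^{\ell+1}$ for almost all $i$, so $(t)^\ell\subset I_i$ by Nakayama's lemma. This proves (2). It also bounds $e(s_i,R_i)$, which therefore takes a single value $d'$ for almost all $i$.

Every element of $R_i$ satisfies a monic equation of degree $d'$ over $\kk[[s_i]]$. Taking limits, every element of $R$ satisfies one over $\LL[[s]]$. The generic fiber of $R$ over $\LL[[s]]$ is reduced, so it has a primitive element. Its dimension $e(s,R)$ is therefore at most $d'$.
\end{proof}

\begin{lemma}\label{lem:lift}
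Let $F$ be a filtration of $R$ with $F^1=\fm$, such that $G=\gr_FR$ is reduced of pure dimension $n$. For almost all $i$, after shrinking $X_i$, there is a filtration $F_i$ of $\cO(X_i)$ with $F_i^1=\fm_{x_i}$ whose graded ring is the component $G_i$. If $\lim f_i\in F^\lambda$ has class $g\in G_\lambda$, then $f_i\in F_i^\lambda R_i$ has class $g_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_r\in\fm$ and positive weights such that $F^\lambda$ is generated by the monomials in $z$ of weight at least $\lambda$. Write $z_k=\lim z_{k,i}$ with $z_{k,i}\in\cO(X_i)$, and define $F_i^\lambda$ by the same monomials. By Lemma~\ref{lem:limit}(2), we may assume $F_i^1=\fm_{x_i}$, and each $G_\lambda$ is the ultraproduct of the $F_i^\lambda/F_i^{\lambda+1}$. As $G$ has finitely many relations, we obtain surjections $G_i\to\gr_{F_i}R_i$ for almost all $i$, compatible with classes. It remains to prove that they are injective.

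Choose a homogeneous system of parameters $p_1,\dots,p_n$ of $G$, all of one degree $q'$, and lift it to $s=\lim s_i$. If $G$ is generated over $\LL[p]$ in degrees at most $e$, then
\[
(s)^k\subset F^{kq'}\subset(s)^{k-e}\qquad\text{for }k\geq e.
\]
Comparing colengths gives $e(s,R)=\rk_{\LL[p]}G$. In the same way, $e(s_i,R_i)$ is the rank of $\gr_{F_i}R_i$ over the corresponding polynomial ring. By Lemma~\ref{lem:limit}(3),
\[
\rk\gr_{F_i}R_i\geq\rk G=\rk G_i .
\]
The ring $G_i$ is reduced of pure dimension $n$, so it is torsion-free over this polynomial ring. Hence the surjection is injective.
\end{proof}

\begin{lemma}\label{lem:S2}
The $A$-module $R$ is reflexive of rank $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: free resolutions pass to the limit.} Define $\nu$ on $R$ as in the proof of Lemma~\ref{lem:limit}. Since $\rk R\leq d$, its values lie in $\frac1{d!}\zz$. Put $F^\lambda=\{\nu\geq\lambda/d!\}$. The Rees algebra of $F$ is integral over the normal domain $A[\tau,t\tau^{-d!}]$, and lies in a finite reduced algebra over its fraction field. Hence it is finite over that domain. The ring $G=\gr_FR$ is reduced, and it is finite and torsion-free over $\gr A=\LL[t]$. So Lemma~\ref{lem:lift} applies.

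Take a finite graded free resolution $L$ of $G$ over $\LL[t]$. Its components resolve $G_i=\gr_{F_i}R_i$. By completeness they lift to filtered free resolutions $P_i$ of $R_i$ over $A_i$. The limits of the matrices define a filtered complex $P\to R$ whose graded complex is $L\to G$. Thus $P=P^\natural\otimes_{A^\natural}A$ is a free resolution of $R$. In particular $\rk R=d$.

\emph{Step 2.} Let $\fp\subset A$ be a prime such that $R_\fp$ has projective dimension $j\geq1$. By the Auslander--Buchsbaum formula, it suffices to prove that $\dim A/\fp\leq e:=n-j-2$.

Let $\fp'\subset A^\natural$ be the preimage of $\fp$. Over the local ring $A^\natural_{\fp'}$, the complex $P^\natural$ is the sum of a split exact complex and a minimal one. The ranks of the minimal one are the Betti numbers of $R_\fp$, so it has length exactly $j$. The $j$-th cohomology of its dual is therefore non-zero. Ultraproducts are exact, so this means that
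\[
M^\natural_{\fp'}\neq0,\qquad\text{where } M_i=\Ext^j_{A_i}(R_i,A_i).
\]

The module $M_i$ is the completed stalk of $h^{j-n}(\omega^\bullet_{X_i})$. It has dimension at most $e$, because $R_i$ is reflexive; in particular $e\geq0$. By Lemma~\ref{lem:deficiency}, $T_i=R_i/\operatorname{Ann}M_i$ is the completed local ring of a reduced union of slc centers. Choose $e$ linear forms $u_i=(u_{1,i},\dots,u_{e,i})$ in $t$ that generate a reduction of $(t)T_i$. By Theorem~\ref{thm:known}(3),(4),
\[
(t)^{e+1}T_i\subset(u_i)T_i .
\]
The module $T^\natural$ is finitely generated over $A^\natural$. The finite $A$-module $T=T^\natural\otimes_{A^\natural}A$ satisfies $(t)^{e+1}T\subset(\lim u_i)T$, so $\dim T\leq e$. On the other hand $T^\natural_{\fp'}\neq0$, because $M^\natural$ is a $T^\natural$-module. By Nakayama's lemma $\fp\in\Supp T$. Hence $\dim A/\fp\leq e$.
\end{proof}

We now pass to the limit in the forms $\sigma_i$. Differentials on complete local rings, and on their blow-ups, are continuous differentials. Put
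\[
\varphi=\lim J_{\sigma_i}(t).
\]
Consider the map $R_i^{nN}\to R_i$ sending $N$ tuples $f^{(1)},\dots,f^{(N)}$ of length $n$ to $df^{(1)}\otimes\dots\otimes df^{(N)}/\sigma_i$, where $df=df_1\wedge\dots\wedge df_n$. It is a derivation in each variable and is alternating in each tuple. A derivation maps $(t)^{\ell+1}$ into $(t)^\ell$, so these maps have a limit with the same properties. Since $R$ is generically \'etale over $A$, the limit is determined by its value on $t$. Thus
\begin{equation}\label{eq:Jlimit}
\lim J_{\sigma_i}(s_i)=\det(\partial s/\partial t)^N\varphi\qquad\text{whenever }s=\lim s_i .
\end{equation}
Let $R^\dagger$ be the set of $f$ in the total ring of fractions of $R$ with $\Tr(fR)\subset A$.

\begin{lemma}\label{lem:form}
The element $\varphi$ is a non-zero-divisor. Put $\sigma=(dt)^N/\varphi$, so that $\lim J_{\sigma_i}(s_i)=J_\sigma(s)$. Then:
\begin{enumerate}
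\item $\sigma$ has poles of order at most $N$ on any log resolution of $\Spec R$ and $\sigma$;
\item $\varphi\cdot(R^\dagger)^N\subset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lim s_i$ be a system of parameters, and $\psi=\lim J_{\sigma_i}(s_i)$. Let $\ord$ be the $(s_i)$-adic valuation of $\kk[[s_i]]$. Since $(X_i,B_i)$ is slc, \eqref{eq:disc} shows that every extension of $\ord$ to $R_i$ takes value at most $Nn$ on $J_{\sigma_i}(s_i)$. So the coefficients $\chi_0=1,\chi_1,\dots,\chi_{d'}$ of the characteristic polynomial of $J_{\sigma_i}(s_i)$ satisfy
\[
\ord\chi_{d'}\leq\ord\chi_j+(d'-j)Nn\qquad(0\leq j<d').
\]
These inequalities persist for the limit polynomial, which has $\psi$ as a root. Its constant term is non-zero, so $\psi$ is a non-zero-divisor. For $s=t$ this is the first assertion. Moreover, every extension $w$ to $R$ of the $(s)$-adic valuation of $\LL[[s]]$ satisfies
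\begin{equation}\label{eq:newton}
w(\psi)\leq Nn ,
\end{equation}
since otherwise the constant term would have smaller value than all the other terms.

Suppose (1) fails. A suitable monomial valuation at a closed point of the offending divisor gives a divisor $E$ over the closed point of $\Spec R$ with $\ord_E\sigma<-N$. Choose $s_1,\dots,s_n\in\fm$ of equal finite order along $E$ such that $s_2/s_1,\dots,s_n/s_1$ are algebraically independent on $E$. Adding elements of a high power of $\fm$, we may assume that they form a system of parameters. The computation \eqref{eq:disc} now contradicts \eqref{eq:newton}.

Since $R$ is reflexive, it suffices to prove (2) at a height one prime $\fp\subset A$. Choose a basis $e_k=\lim e_{k,i}$, $1\leq k\leq d$, of $R_\fp$. By Nakayama's lemma over $A^\natural$, there are $a_i\in A_i$ with $\lim a_i\notin\fp$ and $a_iR_i\subset\bigoplus_kA_ie_{k,i}$. Computing in these bases shows that traces commute with limits.

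Let $\theta=\det(\Tr(e_je_k))\neq0$, and write the basis dual to $(e_k)$ under the trace as $e_k^\dagger/\theta$, with $e_k^\dagger\in R$. Define $\theta_i$ and $e^\dagger_{k,i}$ in the same way; they have limits $\theta$ and $e_k^\dagger$. The forms $(a_ie^\dagger_{k,i}/\theta_i)\,dt$ lie in $R_i^\dagger dt=\omega_{R_i}$, and $\omega_{R_i}^{\otimes N}$ maps into $R_i\sigma_i$. Hence
\[
a_i^N\,J_{\sigma_i}(t)\,e^\dagger_{k_1,i}\cdots e^\dagger_{k_N,i}\in\theta_i^NR_i
\]
for all $k_1,\dots,k_N$. In the limit we obtain
\begin{equation}\label{eq:effective}
\varphi\, e^\dagger_{k_1}\cdots e^\dagger_{k_N}\in\theta^NR_\fp ,
\end{equation}
which is (2) at $\fp$.
\end{proof}

\section{Bounded deformations for slc singularities}

In this section we prove a version of the main theorem for pairs and ideals, and deduce the results of the introduction. We begin by degenerating the limit $(R,\sigma)$ of Section~\ref{sec:limits}.

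\begin{proposition}\label{prop:formal}
There are a filtration $F$ of $R$ with $F^1=\fm$, a form $\sigma_0$ on $X_0=\Spec\gr_FR$, positive integers $q,q'$, and rational numbers $c\geq0$, $\varepsilon>0$ with $Ncq\in\zz$, such that:
\begin{enumerate}
\item $\sigma_0$ defines an $n$-dimensional slc pair $(X_0,B_0)$ over $\LL$;
\item $t_1,\dots,t_n\in F^q$, and if $\fa_0$ is generated by their classes in degree $q$, then $(X_0,B_0,\fa_0^{c+\varepsilon})$ is slc away from the vertex;
\item there are $s_1,\dots,s_n\in F^{q'}$, whose classes $p$ form a homogeneous system of parameters, such that $J_\sigma(s)$ lies in $F^b$ for $b=N(nq'-cq)$ and has class $J_{\sigma_0}(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: descent to finite type.} Choose $0\neq g\in(t)A$ such that $R_g$ is \'etale over $A_g$ and $\varphi$ is a unit in $R_g$. By resolution of singularities \cite{Tem08}, there is a projective morphism $Z\to\Spec R$ with the following properties. It is an isomorphism where $g\neq0$, the scheme $Z$ is regular, the zero set of $g$ on $Z$ is a simple normal crossing divisor $\sum D_j$, and $(t)\cO_Z$ is invertible. Embed $Z\subset\mathbb P^r_A$. As $Z$ is regular, it is locally cut out by $r$ equations, and each $D_j$ by one more.

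By Popescu's theorem \cite{Pop86}, $A$ is a filtered colimit of smooth $\LL[t]$-algebras. So the following finitely presented data descend to one such algebra $S$:
\begin{itemize}
\item the algebra $R$ and the elements $\varphi$ and $g$, giving a finite $S$-algebra $\cR$ and elements $\Phi\in\cR$, $g\in S$, with $\cR_g$ \'etale over $S_g$ and $\Phi$ a unit in $\cR_g$;
\item a finite free resolution of $R$, giving a finite free complex over $S$ with $H_0=\cR$;
\item the schemes $Z$ and $D_j$ with their local equations, giving $W\subset\mathbb P^r_S$ and $\mathcal D_j\subset W$, together with the expressions of $g\cO_Z$ and $(t)\cO_Z$ as products of the ideals of the $D_j$;
\item the morphism $Z\to\Spec R$, giving $W\to V:=\Spec\cR$, an isomorphism where $g\neq0$;
\item a finite cover of the free locus of $R$ by principal open sets of $\Spec A$, with bases of $R$ and the relations \eqref{eq:effective} on each of them.
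\end{itemize}

Let $o\in\Spec S$ be the image of the closed point of $\Spec A$. There is a unique point of $V$ above it, which we also call $o$. We freely shrink $\Spec S$ around $o$. Complete $t$ to \'etale coordinates $(t,y_1,\dots,y_m)$ centered at $o$, and let $\eta_k(t)\in A$ be the image of $y_k$. Subtracting linear forms in $t$, we may assume $\eta_k\in(t)^2$. Put $\tilde y_k=y_k-\eta_k(t)$. Then
\[
\widehat S=\LL[[t,y]],\qquad A=\widehat S/(\tilde y),\qquad R=\widehat\cR/(\tilde y).
\]

\emph{Step 2: the algebraic model is slc.} Put $\Sigma=(dt\wedge dy)^N/\Phi$ and $P=\divi(y_1\cdots y_m)$. We claim that $\Sigma$ defines a pair $(V,\Delta)$ such that $(V,\Delta+P)$ is slc.

The descended complex becomes acyclic modulo the regular sequence $\tilde y$, so it is a resolution of $\cR$ near $o$. For $j\geq1$, the locus where $\cR$ has projective dimension at least $j$ is defined by minors, and restricts to the corresponding locus for $R$. By Lemma~\ref{lem:S2} and Krull's principal ideal theorem, it has codimension at least $j+2$ near $o$. So $\cR$ is reflexive over $S$. Being generically \'etale over $S$, the scheme $V$ is reduced, equidimensional and $S_2$.

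Consider a closed point of $W$ over $o$. Since $(Z,\sum D_j)$ has simple normal crossings, the $r$ equations of $W$, the $\tilde y_k$, and the equations of the $\mathcal D_j$ through the point are part of a regular system of parameters of $\mathbb P^r_{\widehat S}$. This remains true with $y_k$ in place of $\tilde y_k$, because $\eta_k\in(t)^2$. By properness, after shrinking, $W$ is smooth and $\sum\mathcal D_j+\sum\{y_k=0\}$ is a reduced simple normal crossing divisor. We may also assume that all components of the $\mathcal D_j$ meet the fiber over $o$.

The divisor of $\Sigma$ on $W$ is supported on $\sum\mathcal D_j$. Since $dt\wedge dy=dt\wedge d\tilde y$, the form $\sigma$ is the restriction of $\Sigma/(d\tilde y)^N$ to the transversal slice $\tilde y=0$. So the orders of $\Sigma$ along the $\mathcal D_j$ are those of $\sigma$ along the $D_j$. By Lemma~\ref{lem:form}(1), the form $\Sigma/(y_1\cdots y_m)^N$ has poles of order at most $N$ on $W$, hence along every divisor over $V$.

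The descended relations \eqref{eq:effective} hold outside a subset of codimension at least two, again by Krull's theorem. They say that $\omega_V^{\otimes N}$ maps into $\cO_V\Sigma$ in codimension one. In particular $\Sigma$ has no zeros at regular points of codimension one.

Let $O$ be the local ring of a singular point of codimension one, with normalization $\bar O$ and conductor $\mathfrak c$. Choose $\xi\in\omega_O$ with $\omega_O\bar O=\xi\bar O$. Then $\omega_{\bar O}=\mathfrak c\,\xi$, so $\xi$ has a pole on every branch. Since $\xi^N/\Sigma\in O$ and $\Sigma$ has poles of order at most $N$, all poles of $\xi$ are simple and $\xi^N/\Sigma$ is a unit. For any $\xi'\in\omega_O$ we have $\xi'\xi^{N-1}/\Sigma\in O$, so $\xi'\in O\xi$. Thus $O$ is Gorenstein and $\mathfrak c$ is the radical of $\bar O$. It follows that $\bar O/O$ has length one, so $O$ is a node, and $\Sigma$ generates $\omega_O^{\otimes N}$. This proves the claim.

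\emph{Step 3: the filtration.} Apply Proposition~\ref{prop:construct} to the pair $(V,\Delta+P)$, the ideal $(t)$, and the resolution $W$. Shrink $V$ so that $o$ is the only common zero of $t$ and $y$. We obtain $c,q,\varepsilon$ and a filtration $\cF$ of $\cR$, with deformation $\cV$.

The divisors defining $\cF$ are components of the $\mathcal D_j$, so no $y_k$ vanishes along them. Hence the closure of $P\times\Gm$ in $\cV$ is the Cartier divisor of $y_1\cdots y_m$, and the pair
\[
(\cV,\ \Delta_\cV+\divi(\tau y_1\cdots y_m))
\]
is slc. Apply Theorem~\ref{thm:known}(1) to $\tau,y_1,\dots,y_m$ in turn. We find that $y$ is a regular sequence on $\gr_\cF\cR$. With $G=\gr_\cF\cR/(y)$, we also find that the restriction $\sigma_0$ of $\tau^{-Ncq}\Sigma/(dy)^N$ defines an $n$-dimensional slc pair on $X_0=\Spec G$. The ring $G_0=\cR/(\cF^1+(y))$ is reduced with support $\{o\}$, so it equals $\LL$.

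Let $F$ be the image of $\cF\widehat\cR$ in $R=\widehat\cR/(\tilde y)$. As $(t)\subset\cF^q$, the initial form of $\tilde y_k$ is $y_k$. These initial forms are a regular sequence, so $\gr_FR=G$. This proves (1). Statement (2) follows from Proposition~\ref{prop:construct}(3) by the same adjunction.

\emph{Step 4: the Jacobian.} Lift a homogeneous system of parameters $p$ of $G$, of one degree $q'$, to elements $\tilde s_k\in\cF^{q'}$. Let $s_k$ be their images in $R$. Let $y'_k\in S$ be obtained from $\tilde y_k$ by truncating $\eta_k$ after degree $\ell$, where $\ell>|b|$. The image of $J_\Sigma(\tilde s,\tilde y)\in\widehat\cR$ in $R$ is $J_\sigma(s)$. So the image of $J_\Sigma(\tilde s,y')\in\cR$ is congruent to $J_\sigma(s)$ modulo $(t)^\ell\subset F^{b+1}$.

On $\cV$, with differentials taken relative to $\Aff^1$, we have
\[
\tau^{-b}J_\Sigma(\tilde s,y')=J_{\tau^{-Ncq}\Sigma}(\tau^{-q'}\tilde s,\,y').
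\]
The right-hand side is regular on $\cV$. Since $y'\equiv y$ modulo $\tau$, it restricts to $J_{\sigma_0}(p)$ on $X_0$. This proves (3).
\end{proof}

\begin{theorem}\label{thm:pairs}
Let $d$ and $N$ be positive integers. Consider the slc singularities $x\in(X,B)$ and the $\fm_x$-primary ideals $\fa$ such that
\begin{itemize}
\item $\dim X=n$,
\item $N(K_X+B)$ is Cartier near $x$, and
\item the Hilbert--Samuel multiplicity of $\fa$ is at most $d$.
\end{itemize}
Then their lc normal cones $(X_0,B_0)$ form a bounded set, and the thresholds $\lct_x(X,B;\fa)$ form a finite set. In particular, these singularities are bounded up to a locally stable deformation.
\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence $x_i\in(X_i,B_i)$, $\fa_i$ for which either the sizes of the lc normal cones tend to infinity, or the thresholds are pairwise distinct. Both depend only on the integral closure of $\fa_i$, so we may assume that $\fa_i=(t)$ is a parameter ideal. Passing to a subsequence and changing $d$, we may assume that its multiplicity equals $d$. We are now in the setting of Section~\ref{sec:limits}.

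Apply Lemma~\ref{lem:lift} to the filtration of Proposition~\ref{prop:formal}. For almost all $i$ we obtain a filtration $F_i$ whose central fiber is the component $X_{0,i}$ of $X_0$. The form $\sigma_{0,i}$ defines an slc pair $(X_{0,i},B_{0,i})$. We have $(t)\subset F_i^q$, the classes of the $t_k$ generate $\fa_{0,i}$, and $(X_{0,i},B_{0,i},\fa_{0,i}^{c+\varepsilon})$ is slc away from the vertex.

Write $s=\lim s_i$, with $s_i$ a tuple of regular functions on $X_i$. By Lemmas~\ref{lem:lift} and~\ref{lem:form}, for almost all $i$ the entries of $s_i$ lie in $F_i^{q'}$ and have classes $p_i$. Likewise $J_{\sigma_i}(s_i)$ lies in $F_i^b$ and has class $J_{\sigma_{0,i}}(p_i)$. On the deformation $\cX_i$ defined by $F_i$, we have the identity of relative forms
\[
\tau^{-Ncq}\sigma_i=\frac{\bigl(d(\tau^{-q'}s_i)\bigr)^{N}}{\tau^{-b}J_{\sigma_i}(s_i)} .
\]
The finite map $p_i\colon X_{0,i}\to\Aff^n$ is \'etale at all generic points. So the right-hand side is a generator there, and it restricts to $(dp_i)^N/J_{\sigma_{0,i}}(p_i)=\sigma_{0,i}$.

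Thus $F_i$ is adapted to $\fa_i$ with constants $(q,c)$. By Lemma~\ref{lem:recognize}, for almost all $i$ the threshold of $\fa_i$ equals $c$, and its lc normal cone is $(X_{0,i},B_{0,i})$. The ring of this cone is presented in the same degrees as $\gr_FR$. The non-zero-divisor $J_{\sigma_{0,i}}(p_i)$ has degree $b$ and vanishes on $\Supp B_{0,i}$. So the sizes are bounded for almost all $i$. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:pairs} with $B=0$ and $\fa=\fm_x$ gives $(2)\Rightarrow(3)$. Lemma~\ref{lem:recognize} gives $(3)\Rightarrow(1)$.

Assume (1), with central fibers $X_0=\Spec G$ of size at most $M$. Lifts of the generators of $G$ generate $\fm_x$, so the embedding dimension of $X$ at $x$ is at most $M$. If $(t)$ is a minimal reduction of $\fm_x$, then $\fm_x^{n+1}\subset(t)$ by Theorem~\ref{thm:known}(4). Hence
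\begin{equation}\label{eq:mult}
\mult_xX\leq\dim_\kk\cO_{X,x}/(t)\leq\binom{M+n}{n};
\end{equation}
see \cite{Par25} for the sharp bound.

The projective cones $\Proj G[u]$, with their reduced divisors at infinity, form a bounded set of projective slc pairs. The slc fibers of a proper family have only finitely many indices \cite[Lemma 4.44]{Kol23}. So $rK_{X_0}$ is Cartier for some $r$ depending only on $M$. In a locally stable family without boundary, $\omega^{[r]}_{\cX/\Aff^1}$ commutes with base change \cite[2.79]{Kol23}. It is therefore invertible near the vertex of $X_0$, and $rK_X$ is Cartier near $x$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:klt}]
Choose an integer $l\geq1/\beta$ and put $B'=\frac1l\Supp B\leq B$. A small $\qq$-factorialization of $X$ is of Fano type over $X$. By \cite{BCHM10}, we may choose one, $Y\to X$, on which $-(K_Y+B'_Y)$ is nef over $X$. The pair $(Y,B'_Y)$ is klt, and its coefficients equal $1/l$.

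For such a pair, \cite[Theorem 1.8]{Bir19} provides an integer $N=N(n,l)$ and a divisor $B_Y^+\geq B'_Y$ such that, over a neighborhood of $x$, the pair $(Y,B_Y^+)$ is lc and $N(K_Y+B_Y^+)\sim0$. Let $B^+$ be its push-forward. Then $(X,B^+)$ is lc and $N(K_X+B^+)$ is Cartier near $x$. Now apply Theorem~\ref{thm:pairs} to $(X,B^+)$ and $\fm_x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lci}]
The index is one. Embed $X$ near $x$ in a smooth variety $U$ of minimal dimension $e$, so that its ideal $I$ lies in $\fm_x^2$. By inversion of adjunction for complete intersections \cite{EM04}, $(U,I^{e-n})$ is lc at $x$. The blow-up of $x$ gives $e\geq2(e-n)$, so $e\leq2n$. The multiplicity is then bounded as in \eqref{eq:mult}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
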